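\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Murphy's law in quantum cohomology]{Singularities of Landau-Ginzburg models for toric Fano manifolds and Murphy's law in quantum cohomology}
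\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local factors of the small quantum cohomology rings of toric Fano manifolds at the anticanonical point. They are exactly the Jacobian algebras of the isolated hypersurface singularities defined over $\overline{\Q}$. If the K\"ahler parameters vary, a single toric Fano manifold exhibits all complex singularities of bounded Milnor number. As a consequence the monodromy of any isolated hypersurface singularity occurs, up to sign, in a quantum connection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the failure of semisimplicity in small quantum cohomology. By the work of Batyrev \cite{Bat} and Givental \cite{Giv}, the quantum cohomology ring of a toric Fano manifold $X$ is the Jacobian algebra of a Laurent polynomial, the Landau-Ginzburg model of $X$. For generic K\"ahler parameters $q$ this ring is a product of fields (cf.\ \cite{OT}). At the anticanonical point $q=1$, which corresponds to the monotone symplectic form, no genericity is left. The exponents of the Laurent polynomial are the vertices of a smooth Fano polytope and all of its coefficients are equal to $1$. Entov and Polterovich \cite{EP} asked whether the quantum cohomology of a toric Fano manifold is always semisimple. Ostrover and Tyomkin \cite{OT} found a fourfold for which it is not semisimple at $q=1$. The degenerate critical points in this example are of type $A_3$ (cf.\ \cite{Ton} and \cite[Proposition 5.2]{Wue}).

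This leaves the problem of deciding which singularities can occur. Outside the toric setting, singularities of type $A$ were found for isotropic Grassmannians in \cite{CMPS}, and Perrin and Smirnov \cite{PeS} obtained the types $A$, $D$ and $E$ from coadjoint varieties. According to a conjecture of Kuznetsov and Smirnov \cite{KS}, the points lying over the eigenvalue $0$ of quantum multiplication by $c_1(X)$ govern the residual category of $X$. Pomerleano and Seidel \cite{PS1,PS2} proved analogues of the monodromy theorem for the quantum connection, so one also wants to know how much of singularity theory is actually present there. As far as we know, no singularity beyond the simple ones had been found for a toric Fano manifold at $q=1$.

Here we solve this problem for the local rings. Let $g$ be a polynomial with algebraic coefficients and an isolated singularity at the origin. We construct a toric Fano manifold whose Landau-Ginzburg model at $q=1$ has a critical point with critical value $0$ which is stably equivalent to a positive integer multiple of $g$ (Theorem \ref{thm:main}). Hence a local algebra is a factor of the quantum cohomology of some toric Fano manifold at $q=1$ if and only if it is the Jacobian algebra of such a $g$ (Corollary \ref{cor:class}). This is a form of Murphy's law in the spirit of Vakil \cite{Vak}. The manifolds are split projective bundles over products of projective spaces. Their dimension is very large, but their Picard number is bounded in terms of the number of variables of $g$ and the degree of its field of definition.

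The proof takes place on the Legendre transform of the Landau-Ginzburg model. This is the effective twisted superpotential of Witten \cite{Wit} and Hori-Vafa \cite{HV}, and its gradient is essentially the Horn map studied by Kapranov \cite{Kap}. It depends linearly on the number of toric divisors in each divisor class, and we use these numbers in place of the missing coefficients. They have to be positive, they have to satisfy the Fano inequalities, and they have to keep $q$ equal to $1$. We meet the last condition by working with powers of one algebraic unit, and the first two by separating the multiplicities into three orders of magnitude. Projective bundles with large twists have been used before, for a different purpose, in the counterexamples to Gamma conjecture I of \cite{GHIKLS}.

The paper is arranged as follows. In section 2 we describe the toric manifolds which we use by weighted configurations of divisor classes. In section 3 we compare the Landau-Ginzburg model with its Legendre transform. Section 4 contains the construction, whose outcome is that any jet with algebraic coefficients can be prescribed up to a factor (Theorem \ref{thm:jet}). In section 5 we deduce the results on quantum cohomology. We also show that all complex singularities of bounded Milnor number occur over the K\"ahler moduli space of one manifold (Theorem \ref{thm:moduli}). Section 6 treats the quantum connection. In particular, the largest possible Jordan block in Picard number $\rho\geq 6$ has size between $\rho-5$ and $\rho-1$ (Theorem \ref{thm:mono}).

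\section{Toric preliminaries}

\subsection{The K\"ahler moduli space}
Let $X$ be a smooth projective toric variety. We put
\[
P:=\Pic(X),\qquad V:=\Hom(P,\C),
\]
and regard a class $D\in P$ as a linear function on $V$. Let $D_1,\ldots,D_m\in P$ be the classes of the invariant prime divisors. They generate $P$ and their sum is $c_1=c_1(X)$. The complexified K\"ahler moduli space is the torus $P\otimes\C^*$. We write it multiplicatively and set $u^D:=D\otimes u$ for $u\in\C^*$ and $D\in P$.

\subsection{Weighted configurations}

\begin{defn}\label{def:conf}
Let $P$ be a lattice with basis $\xi,h_1,\ldots,h_r$. A weighted configuration in $P$ consists of
\begin{itemize}
\item the base classes $h_i$, with weights $n_i\in\Q_{>0}$,
\item a non-empty finite family of fiber classes $F_a=\xi+\sum_i b_{ai}h_i\in P$, with weights $m_a\in\Q_{>0}$.
\end{itemize}
It is called positive if there are integers $\bar b_i\geq\max_a b_{ai}$ such that
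\begin{equation}\label{eq:pos}
n_i>\sum_a m_a(\bar b_i-b_{ai})\qquad\text{for}\quad i=1,\ldots,r.
\end{equation}
\end{defn}

Repetitions among the fiber classes are allowed. We refer to base and fiber classes together as the members of the configuration and write $m_D$ for the weight of a member $D$. Positivity is preserved if all weights are multiplied by the same positive rational number.

\begin{lem}\label{lem:fano}
Consider a positive configuration whose weights are even integers. There is a toric Fano manifold $X$ with $\Pic(X)=P$ such that $D_1,\ldots,D_m$ is the list of the members, each repeated according to its weight. It is a split projective bundle over a product of projective spaces.
\end{lem}
\begin{proof}
On $\prod_i\PP^{n_i-1}$ consider the globally generated bundle
\[
\mathcal{E}=\bigoplus_a\cO(\bar b_1-b_{a1},\ldots,\bar b_r-b_{ar})^{\oplus m_a}
\]
and let $X=\PP(\mathcal{E})$ be the bundle of its rank one quotients. We identify $h_i$ with the pull-back of the $i$-th hyperplane class and $\xi':=\xi+\sum_i\bar b_ih_i$ with $\cO_X(1)$. The invariant prime divisors have the classes $h_i$, each $n_i$ times, and $\xi'-\sum_i(\bar b_i-b_{ai})h_i=F_a$, each $m_a$ times. The classes $\xi',h_1,\ldots,h_r$ are nef and their sum is ample. By \eqref{eq:pos} all coefficients in
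\[
c_1=\Big(\sum_a m_a\Big)\xi'+\sum_i\Big(n_i-\sum_a m_a(\bar b_i-b_{ai})\Big)h_i
\]
are positive, so $c_1$ is ample.
\end{proof}

\section{Laurent polynomials and Legendre transforms}

We first fix some terminology from singularity theory (cf.\ \cite{AGV}). By a singularity we mean a holomorphic germ $g:(\C^d,0)\to(\C,0)$ with an isolated critical point. Its Jacobian algebra $\Jac(g)=\cO_{\C^d,0}/(\p g)$ has dimension $\mu(g)$, the Milnor number. Two function germs are stably equivalent if they differ by a change of coordinates after sums of squares of new variables have been added. A stable equivalence induces an isomorphism of Jacobian algebras which matches the classes of the two functions. By Tougeron's theorem, a germ with the same $k$-jet as $g$ differs from $g$ by a change of coordinates as soon as $k\geq\mu(g)+1$.

Let $F(s,t)$ be holomorphic near a critical point, and suppose that its Hessian with respect to the group of variables $s$ is invertible there. Let $s(t)$ be the local solution of $\p_sF=0$. We call
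\[
F^{\red}(t):=F(s(t),t)
\]
the reduction of $F$ with respect to $s$. By the Morse lemma with parameters, $F$ and $F^{\red}$ are stably equivalent. If $F$ depends on a further parameter $c$, the chain rule gives
\begin{equation}\label{eq:envelope}
\p_c(F^{\red})(t)=(\p_cF)(s(t),t).
\end{equation}

\begin{defn}
Let $X$ be a toric Fano manifold and $q\in P\otimes\C^*$. The Landau-Ginzburg model of $X$ at $q$ is the function
\[
W_q=w_1+\ldots+w_m\qquad\text{on}\qquad Y_q:=\Big\{w\in(\C^*)^m\;\Big|\;\prod_i w_i^{D_i}=q\Big\}.
\]
\end{defn}

For $q=1$ this is the Laurent polynomial $\sum_i y^{v_i}$, where the $v_i$ are the primitive generators of the rays of the fan. Multiplying all $w_i$ by $\lambda\in\C^*$ gives an identification
\begin{equation}\label{eq:scale}
W_{\lambda^{c_1}q}\simeq\lambda W_q.
\end{equation}

For $w\in\C^*$ and $u$ close to $w$ put
\[
\varphi(u,w):=u-u\log(u/w).
\]
Then $\varphi(w,w)=w$ and $\p_u\varphi(u,w)=-\log(u/w)$. Moreover
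\begin{equation}\label{eq:phi}
\varphi(-u,-w)=-\varphi(u,w),\qquad \p_u^p\varphi(u,w)=(-1)^{p-1}(p-2)!\,u^{1-p}\quad\text{for}\quad p\geq2.
\end{equation}

\begin{defn}
Consider a weighted configuration, or the list $D_1,\ldots,D_m$ of a toric Fano manifold with all weights equal to $1$. Let $\sigma_0\in V$ be a point at which no member vanishes. The potential at $\sigma_0$ is the germ
\[
\Phi_{\sigma_0}(\sigma):=\sum_D m_D\,\varphi(D(\sigma),D(\sigma_0)).
\]
\end{defn}

The potential has a critical point at $\sigma_0$, with
\begin{equation}\label{eq:hess}
\Phi_{\sigma_0}(\sigma_0)=\sum_D m_DD(\sigma_0),\qquad \Hess\Phi_{\sigma_0}(\sigma_0)=-\sum_D m_D\frac{D\otimes D}{D(\sigma_0)}.
\end{equation}
For $\sigma_1$ close to $\sigma_0$ the two potentials differ by a linear function:
\begin{equation}\label{eq:basept}
\Phi_{\sigma_1}(\sigma)=\Phi_{\sigma_0}(\sigma)-\langle d\Phi_{\sigma_0}(\sigma_1),\sigma\rangle.
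\end{equation}

The next statement is a local form of the duality used in \cite{HV}.

\begin{prop}\label{prop:legendre}
Let $X$ be a toric Fano manifold of Picard number $\rho$. If $\sigma\in V$ and all $D_i(\sigma)\neq0$, put
\[
q(\sigma):=\prod_i D_i(\sigma)^{D_i}.
\]
\begin{enumerate}
\item The critical points of $W_q$ are the points $w^0=(D_i(\sigma_0))_i$ with $q(\sigma_0)=q$.
\item The germ of $W_q$ at $w^0$ is stably equivalent to $\Phi_{\sigma_0}$.
\item The Hessian of $W_q$ at $w^0$ has corank at most $\rho-1$.
\end{enumerate}
\end{prop}
\begin{proof}
Near a point $w^0\in Y_q$ write $w_i=w_i^0e^{\tau_i}$. Then $Y_q$ is given by $\sum_i\tau_iD_i=0$. The differential $\sum_iw_i^0\,d\tau_i$ vanishes on this subspace if and only if $w_i^0=D_i(\sigma_0)$ for some $\sigma_0\in V$. This gives the first point.

For the second point consider
\[
\mathcal{L}(\tau,\sigma)=\sum_i\big(w_i^0e^{\tau_i}-\tau_iD_i(\sigma)\big),
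\]
which has a critical point at $(0,\sigma_0)$. Its Hessian with respect to $\tau$ is invertible. The equations $\p_\tau\mathcal{L}=0$ give $\tau_i=\log(D_i(\sigma)/w_i^0)$, so the reduction with respect to $\tau$ is $\Phi_{\sigma_0}$. Now choose linear coordinates $\tau=(\tau',\tau'')$ with $\tau''=\sum_i\tau_iD_i\in V^*$. Then $\mathcal{L}=F(\tau',\tau'')-\langle\tau'',\sigma\rangle$, where $F(\tau',0)=W_q$. The Hessian with respect to $(\tau'',\sigma)$ is invertible, and $\p_\sigma\mathcal{L}=0$ forces $\tau''=0$. Hence the reduction with respect to $(\tau'',\sigma)$ is $W_q$.

Finally, the contraction of the Hessian in \eqref{eq:hess} with $\sigma_0$ is $-c_1\neq0$. Since the corank is invariant under stable equivalence, the third point follows.
\end{proof}

We will secure the condition $q(\sigma_0)=1$ in the following way.

\begin{defn}
Let $\theta\in\C^*$. A weighted configuration is $\theta$-balanced at $\sigma_0\in V$ if there are integers $\ell_D$ such that
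\[
D(\sigma_0)=\pm\theta^{\ell_D}\quad\text{for all members } D\qquad\text{and}\qquad\sum_D m_D\ell_DD=0\quad\text{in } P\otimes\Q.
\]
\end{defn}

\begin{lem}\label{lem:q1}
Suppose that the configuration in Lemma \ref{lem:fano} is $\theta$-balanced at $\sigma_0$. Then $q(\sigma_0)=1$.
\end{lem}
\begin{proof}
The weights are even, so the signs drop out and $q(\sigma_0)=\theta^{\sum_D m_D\ell_DD}=1$.
\end{proof}

\section{Construction of the Fano manifold}

Throughout this section we fix a number field $K\subset\C$ and integers $d\geq1$ and $k\geq2$.

\subsection{A non-degenerate critical point}
Our first aim is a configuration with a Morse critical point at which the values of the fiber classes generate a field containing $K$.

\begin{lem}\label{lem:unit}
There is an algebraic unit $\theta$ of degree $e\leq2[K:\Q]$ such that
\[
K\subset\Q(\theta)=\Q(\theta^p)\qquad\text{for}\quad p=1,\ldots,k.
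\]
For $K=\Q$ one can take $\theta=1$.
\end{lem}
\begin{proof}
Write $K=\Q(\omega)$ with an algebraic integer $\omega$. Let $T_p$ be the monic polynomial with $T_p(u+u^{-1})=u^p+u^{-p}$. If $\omega'\neq\omega''$ are conjugates of $\omega$, then $T_p(\omega'+n)-T_p(\omega''+n)$ is a polynomial in $n$ with leading term $p(\omega'-\omega'')n^{p-1}$. After adding a large integer to $\omega$ we may therefore assume that $|\omega|>2$ and that $T_p(\omega)$ generates $K$ for all $p\leq k$.

Let $\theta$ be a root of $u^2-\omega u+1$. It is a unit and it is not a root of unity. The field $\Q(\theta^p)$ contains $T_p(\omega)$, hence $K$. If $\theta\in K$ we are done. Otherwise $\Q(\theta)/K$ is quadratic, and its non-trivial automorphism sends $\theta^p$ to $\theta^{-p}\neq\theta^p$.
\end{proof}

We fix such a unit, with $\theta=1$ if $K=\Q$, and put $K':=\Q(\theta)$.

\begin{prop}\label{prop:core}
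There are a positive configuration in a lattice $P_0$ of rank $2e+1$ and a point $\sigma_0\in\Hom(P_0,K')$ with the following properties.
\begin{enumerate}
\item The configuration is $\theta$-balanced at $\sigma_0$.
\item For $0\leq j<e$ it has fiber classes $F_j^+$ and $F_j^-$ with $F_j^\pm(\sigma_0)=\pm\theta^j$.
\item Its potential $\Phi_0$ at $\sigma_0$ satisfies $\Phi_0(\sigma_0)=1$ and has an invertible Hessian at $\sigma_0$.
\end{enumerate}
\end{prop}
\begin{proof}
In this proof $i$ and $l$ run from $1$ to $e$, and $j$ runs from $-(e+1)$ to $e+1$. Since $\theta$ is a unit, $\theta,\ldots,\theta^e$ is a $\Z$-basis of $\Z[\theta,\theta^{-1}]$. Write
\[
\theta^j=\sum_i\beta_{ji}\theta^i,\qquad\beta_{ji}\in\Z.
\]
Let $A$ be a large positive integer. We define non-negative integers $a_{ji}^\pm$ by
\[
a_{ji}^--a_{ji}^+=\beta_{ji},\qquad\min(a_{ji}^+,a_{ji}^-)=\begin{cases}A&\text{if } j=e+1,\\0&\text{otherwise,}\end{cases}
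\]
and put $\alpha_{ji}:=a_{ji}^++a_{ji}^-$.

Let $P_0$ have the basis $\xi,h_1^\pm,\ldots,h_e^\pm$. We take the fiber classes
\[
F_j^\pm:=\xi-\sum_i\big(a_{ji}^\pm h_i^++a_{ji}^\mp h_i^-\big).
\]
The class $F_0^+$ gets weight $2$ and all other fiber classes get weight $1$. Both base classes $h_i^\pm$ get the weight
\[
n_i:=\frac1i\sum_j j\,\alpha_{ji}=\frac{2(e+1)}{i}A+O(1).
\]
If we take all bounds $\bar b$ equal to $0$, the right-hand sides of \eqref{eq:pos} are $2A+O(1)$. As $i\leq e$, the configuration is positive for large $A$.

Define $\sigma_0$ by $\xi(\sigma_0)=0$ and $h_i^\pm(\sigma_0)=\pm\theta^i$. Then $F_j^\pm(\sigma_0)=\pm\theta^j$, which is the second point. We take $\ell=i$ for $h_i^\pm$ and $\ell=j$ for $F_j^\pm$. In $\sum_Dm_D\ell_DD$ the coefficient of $\xi$ is $2\sum_jj=0$ and the coefficient of $h_i^\pm$ is $i\,n_i-\sum_jj\,\alpha_{ji}=0$. This is the first point. In the sum $\sum_Dm_DD(\sigma_0)$ everything cancels except for the additional weight on $F_0^+$, so $\Phi_0(\sigma_0)=1$.

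To compute the Hessian we use the coordinates $\xi=y$ and $h_i^\pm=u_i\pm v_i$. Then $F_j^\pm=y-\alpha_j\cdot u\pm\beta_j\cdot v$, and by \eqref{eq:hess} the negative of the Hessian is the quadratic form
\[
4\sum_l n_l\theta^{-l}u_lv_l+4\sum_j\theta^{-j}(y-\alpha_j\cdot u)(\beta_j\cdot v)+(y-\alpha_0\cdot u+\beta_0\cdot v)^2.
\]
Substitute $u=u'/(2A)$. For $A\to\infty$ the form converges to
\[
Q=4\,v\cdot\Lambda u'+4y\sum_j\theta^{-j}(\beta_j\cdot v)+(y+\beta_0\cdot v)^2,\qquad\Lambda_{li}=\frac{e+1}{l\,\theta^l}\,\delta_{li}-\frac{\beta_{e+1,l}}{\theta^{e+1}}.
\]
The matrix $\Lambda$ is the difference of a diagonal matrix and a matrix of rank one, hence
\[
\det\Lambda=\Big(\prod_l\frac{e+1}{l\,\theta^l}\Big)\Big(1-\sum_l\frac{l\,\beta_{e+1,l}\,\theta^l}{(e+1)\theta^{e+1}}\Big)=\Big(\prod_l\frac{e+1}{l\,\theta^l}\Big)\frac{\pi'(\theta)}{(e+1)\theta^e},
\]
where $\pi(T)=T^{e+1}-\sum_l\beta_{e+1,l}T^l$. The polynomial $\pi$ is $T$ times the minimal polynomial of $\theta$, so $\det\Lambda\neq0$. For a vector in the kernel of $Q$, the equations $\p_{u'}Q=0$, $\p_yQ=0$ and $\p_vQ=0$ give successively $v=0$, $y=0$ and $u'=0$. Thus $Q$ is non-degenerate, and so is the Hessian for large $A$.
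\end{proof}

\subsection{Twisting the fiber classes}
We now multiply the weights of this configuration by a large integer $L$ and move a bounded amount of weight into $d$ new directions. Put
\[
S:=\{F_j^\pm\mid 0\leq j<e\},\qquad Z:=\{z\in\Z^d\mid |z_i|\leq k\text{ for all } i\}.
\]
A function $\nu:S\times Z\to\Q$ is called a \textbf{twist} if
\begin{equation}\label{eq:twist}
\sum_z\nu(F,z)=0\qquad\text{and}\qquad\sum_z\nu(F,z)\,z=0\qquad\text{for all}\quad F\in S.
\end{equation}
Let $m_{\mathrm{fib}}$ be the total weight of the fiber classes in Proposition \ref{prop:core}, and fix an integer $C>2dk\,m_{\mathrm{fib}}$. For a twist $\nu$ and an integer $L\geq1$ we consider the following classes in $P_1:=P_0\oplus\Z\eta_0\oplus\ldots\oplus\Z\eta_d$:
\begin{itemize}
\item the members $D\notin S$ of the old configuration, with weights $Lm_D$,
\item the fiber classes $F+L^2\sum_{i=1}^dz_i(\eta_i-\eta_0)$ for $(F,z)\in S\times Z$, with weights $\nu(F,z)+Lm_F\,\delta_{z,0}$,
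\item the new base classes $\eta_0,\ldots,\eta_d$, each with weight $CL^3$.
\end{itemize}
We denote this collection by $\mathcal{C}(\nu,L)$. Extend $\sigma_0$ to a point $\sigma_1\in\Hom(P_1,\C)$ by setting $\eta_i(\sigma_1)=1$ for all $i$.

\begin{lem}\label{lem:twistpos}
If all weights of $\mathcal{C}(\nu,L)$ are positive, then it is a positive configuration which is $\theta$-balanced at $\sigma_1$.
\end{lem}
\begin{proof}
By \eqref{eq:twist} the classes derived from $F\in S$ have total weight $Lm_F$. Hence, for the old base classes, \eqref{eq:pos} is the old inequality multiplied by $L$. The coefficient of $\eta_i$ in any fiber class has absolute value at most $dkL^2$. With $\bar b=dkL^2$ the right-hand side of \eqref{eq:pos} for $\eta_i$ is at most $2dkL^2\cdot Lm_{\mathrm{fib}}<CL^3$.

A class derived from $F$ takes the value $F(\sigma_0)$ at $\sigma_1$, and we give it the exponent $\ell_F$. The classes $\eta_i$ get the exponent $0$. By \eqref{eq:twist} the sum $\sum m_D\ell_DD$ is $L$ times the old one, hence zero.
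\end{proof}

Put $\eps:=1/L$. On $\Hom(P_1,\C)$ we use the linear coordinates
\[
\sigma\in\Hom(P_0,\C),\qquad x=\eta_0,\qquad t_i=L^2(\eta_i-\eta_0)\quad(i=1,\ldots,d),
\]
so that $\sigma_1=(\sigma_0,1,0)$. With the convention $t_0=0$, the potential of $\mathcal{C}(\nu,L)$ at $\sigma_1$ is
\begin{equation}\label{eq:total}
\Phi_1(\sigma,x,t)=\eps^{-1}\Phi_0(\sigma)+\Psi_\nu(\sigma,t)+C\eps^{-3}\sum_{i=0}^d\varphi(x+\eps^2t_i,1),
\end{equation}
where
\[
\Psi_\nu(\sigma,t):=\sum_{(F,z)\in S\times Z}\nu(F,z)\,\varphi\big(F(\sigma)+z\cdot t,\,F(\sigma_0)\big).
\]
Formula \eqref{eq:total} makes sense for every twist and every $\eps\neq0$. Let $(t)$ be the ideal generated by $t_1,\ldots,t_d$. By \eqref{eq:twist} we have $\Psi_\nu\in(t)^2$. The Hessian of $\Phi_1$ with respect to $(\sigma,x)$ at $\sigma_1$ is therefore the direct sum of $\eps^{-1}\Hess\Phi_0(\sigma_0)$ and $-C\eps^{-3}(d+1)$, and it is invertible. We write the reduction with respect to $(\sigma,x)$ as
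\begin{equation}\label{eq:deff}
\Phi_1^{\red}(t)=\eps^{-1}+C\eps^{-3}(d+1)+f_{\nu,\eps}(t).
\end{equation}

\begin{lem}\label{lem:poly}
We have $f_{\nu,\eps}\in(t)^2$. Each Taylor coefficient of $f_{\nu,\eps}$ is a polynomial over $K'$ in $\eps$ and the values of $\nu$. Setting $\eps=0$ in these polynomials gives
\[
f_{\nu,0}(t)=\Psi_\nu(\sigma_0,t).
\]
\end{lem}
\begin{proof}
The variables $\sigma$ and $x$ occur in different summands of \eqref{eq:total}, so they can be eliminated separately. The reduction of $\sum_{i=0}^d\varphi(x+t_i,1)$ with respect to $x$ has the form $d+1+B(t)$ with $B\in(t)^2\,\Q[[t]]$. It contributes $C\eps^{-3}B(\eps^2t)$ to $f_{\nu,\eps}$. Here a term of degree $p\geq2$ in $t$ carries the factor $\eps^{2p-3}$, so this contribution is polynomial in $\eps$ and divisible by $\eps$.

The equation for $\sigma(t)$ is
\[
d\Phi_0(\sigma)=-\eps\,\p_\sigma\Psi_\nu(\sigma,t).
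\]
By \eqref{eq:phi} the Taylor coefficients of $\Phi_0$ lie in $K'$, and those of $\Psi_\nu$ are $K'$-linear forms in $\nu$. Since $\Hess\Phi_0(\sigma_0)$ is invertible and $\Psi_\nu\in(t)^2$, solving degree by degree in $t$ shows that
\begin{equation}\label{eq:sigmat}
\text{the components of }\sigma(t)-\sigma_0\text{ lie in }\eps\,(t)^2\,K'[\eps,\nu][[t]].
\end{equation}
The remaining contribution to $f_{\nu,\eps}$ is $\eps^{-1}(\Phi_0(\sigma(t))-1)+\Psi_\nu(\sigma(t),t)$. As $\Phi_0-1$ vanishes to second order at $\sigma_0$, the first term lies in $\eps\,(t)^4K'[\eps,\nu][[t]]$. The second term lies in $(t)^2K'[\eps,\nu][[t]]$ and is congruent to $\Psi_\nu(\sigma_0,t)$ modulo $\eps$.
\end{proof}

\subsection{Prescribing the jet}
We need two kinds of twists. The first one restores positivity. Define
\[
\nu^0(F,z):=\begin{cases}1&\text{if } z\neq0,\\ 1-|Z|&\text{if } z=0.\end{cases}
\]
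This is a twist because $Z=-Z$.

Twists of the second kind are finite differences. For $\gamma\in\N^d$ with $2\leq|\gamma|\leq k$ define $\Delta_\gamma:Z\to\Z$ by
\[
\sum_z\Delta_\gamma(z)e^{z\cdot t}=\prod_{i=1}^d(e^{t_i}-1)^{\gamma_i}.
\]
The right-hand side is $t^\gamma$ plus terms of higher degree. Hence
\begin{equation}\label{eq:diff}
\sum_z\Delta_\gamma(z)\frac{(z\cdot t)^p}{p!}=\begin{cases}0&\text{if } p<|\gamma|,\\ t^\gamma&\text{if } p=|\gamma|.\end{cases}
\end{equation}
For $0\leq j<e$ let $\nu^{\gamma,j}(F_j^+,z):=\Delta_\gamma(z)$, and let $\nu^{\gamma,j}(F,z):=0$ for all other $F\in S$. By \eqref{eq:diff} this is a twist. We consider
\begin{equation}\label{eq:ansatz}
\nu=\kappa\,\nu^0+\sum_{\gamma,j}c_{\gamma,j}\,\nu^{\gamma,j}\qquad\text{with}\quad\kappa,c_{\gamma,j}\in\Q.
\end{equation}

\begin{lem}\label{lem:triang}
Let $\nu$ be as in \eqref{eq:ansatz}.
\begin{enumerate}
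\item The series $f_{\nu,0}$ does not depend on $\kappa$.
\item For $p=|\gamma|$ we have
\[
\frac{\p f_{\nu,\eps}}{\p c_{\gamma,j}}\equiv(-1)^{p-1}(p-2)!\;\theta^{-j(p-1)}\,t^\gamma\mod(t)^{p+1}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
By the first formula in \eqref{eq:phi}, the terms of $\Psi_{\nu^0}(\sigma_0,t)$ indexed by $(F_j^+,z)$ and $(F_j^-,-z)$ cancel. Hence $\Psi_{\nu^0}(\sigma_0,t)=0$, and the first point follows from Lemma \ref{lem:poly}.

By \eqref{eq:envelope} the derivative in the second point is $\Psi_{\nu^{\gamma,j}}(\sigma(t),t)$. Taylor's formula and \eqref{eq:diff} give
\[
\Psi_{\nu^{\gamma,j}}(\sigma,t)\equiv(\p_u^p\varphi)\big(F_j^+(\sigma),\theta^j\big)\,t^\gamma\mod(t)^{p+1}.
\]
We conclude by \eqref{eq:sigmat} and the second formula in \eqref{eq:phi}.
\end{proof}

\begin{thm}\label{thm:jet}
Let $G\in K[t_1,\ldots,t_d]$ be a polynomial without constant and linear terms. There are a toric Fano manifold $X$, a point $\sigma_*\in V$ with $q(\sigma_*)=1$, affine coordinates $(s,t)$ on $V$ centered at $\sigma_*$ and an integer $N\geq1$, such that $\Phi_{\sigma_*}$ has an invertible Hessian with respect to $s$ and
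\[
\Phi_{\sigma_*}^{\red}(t)\equiv N\,G(t)\mod(t)^{k+1}.
\]
The manifold $X$ is a split projective bundle over a product of projective spaces. Its Picard number is at most $d+4[K:\Q]+3$, and it equals $d+5$ if $K=\Q$.
\end{thm}
\begin{proof}
We first solve the congruence
\begin{equation}\label{eq:solve}
f_{\nu,\eps}\equiv G\mod(t)^{k+1}
\end{equation}
for the rational unknowns $c_{\gamma,j}$, with $\eps$ and $\kappa$ as rational parameters. By Lemma \ref{lem:poly} and Lemma \ref{lem:triang}, the coefficient of $t^\gamma$ in $f_{\nu,\eps}$, where $2\leq p=|\gamma|\leq k$, is
\[
(-1)^{p-1}(p-2)!\sum_{j=0}^{e-1}c_{\gamma,j}\,\theta^{-j(p-1)}+R_\gamma.
\]
Here $R_\gamma$ is a polynomial over $K'$ in $\eps$, $\kappa$ and the $c_{\gamma',j'}$ with $|\gamma'|<p$. By Lemma \ref{lem:unit} the numbers $\theta^{-j(p-1)}$, $0\leq j<e$, form a $\Q$-basis of $K'$. We expand the equation for $t^\gamma$ in this basis and argue by induction on $p$. This shows that \eqref{eq:solve} has a unique rational solution, and that the solution is given by polynomials $c_{\gamma,j}(\eps,\kappa)\in\Q[\eps,\kappa]$. By Lemma \ref{lem:triang}\,(1) the values $c_{\gamma,j}(0,\kappa)$ do not depend on $\kappa$.

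We can therefore fix $\kappa$ so large that the resulting twist satisfies $\nu(F,z)>0$ for all $F\in S$ and all $z\neq0$ at $\eps=0$. These inequalities persist for $\eps=1/L$ with $L$ large. The values $\nu(F,0)$ stay bounded as $L\to\infty$, so also $\nu(F,0)+Lm_F>0$ for large $L$. We fix such an $L$. By Lemma \ref{lem:twistpos}, the configuration $\mathcal{C}(\nu,L)$ is positive and $\theta$-balanced at $\sigma_1$. By \eqref{eq:deff} we have
\[
\Phi_1^{\red}\equiv n_\infty+G\mod(t)^{k+1},\qquad\text{where}\quad n_\infty:=L+CL^3(d+1).
\]

To remove the constant we adjoin one more base class $\eta_\infty$, with weight $n_\infty$, which does not occur in any fiber class. We extend $\sigma_1$ to a point $\sigma_*$ by $\eta_\infty(\sigma_*)=-1$. The configuration remains positive and $\theta$-balanced. Its potential acquires the summand $n_\infty\varphi(\eta_\infty,-1)$, which is a Morse function of the new variable with critical value $-n_\infty$.

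Finally we multiply all weights by an integer $N\geq1$ which turns them into even integers. This multiplies the potential by $N$. Lemma \ref{lem:fano} provides $X$ and Lemma \ref{lem:q1} gives $q(\sigma_*)=1$. The required coordinates are $s=(\sigma-\sigma_0,\,x-1,\,\eta_\infty+1)$ and $t$. The Picard number is $(2e+1)+(d+1)+1=d+2e+3$.
\end{proof}

\section{Quantum cohomology}

For a toric Fano manifold $X$ and $q\in P\otimes\C^*$ we denote by $QH^*(X)_q=(H^*(X,\C),\star_q)$ the small quantum cohomology ring at $q$. We use the mirror theorem in the following form.

\begin{thm}[\cite{Bat,Giv}, cf.\ also \cite{OT}]\label{thm:mirror}
There is an isomorphism of $\C$-algebras between $QH^*(X)_q$ and the coordinate ring of the critical scheme of $W_q$ which sends $c_1$ to the class of $W_q$.
\end{thm}

In particular the critical points of $W_q$ are isolated, and the local factors of $QH^*(X)_q$ are the Jacobian algebras of the germs of $W_q$ at these points.

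\begin{thm}\label{thm:main}
Let $K$ be a number field and let $g\in K[t_1,\ldots,t_d]$ define a singularity at the origin. There are a toric Fano manifold $X$ of Picard number at most $d+4[K:\Q]+3$ and an integer $N\geq1$ such that $W_1$ has a critical point with critical value $0$ at which it is stably equivalent to $Ng$. Consequently $\Jac(g)$ is a direct factor of $QH^*(X)_1$, and $c_1$ maps to the class of $Ng$ in this factor. For $K=\Q$ the Picard number can be taken to be $d+5$.
\end{thm}
\begin{proof}
Apply Theorem \ref{thm:jet} with $G=g$ and $k=\mu(g)+1$. By Tougeron's theorem $\Phi_{\sigma_*}^{\red}$ differs from $Ng$ by a change of coordinates. Now use Proposition \ref{prop:legendre} and Theorem \ref{thm:mirror}.
\end{proof}

\begin{cor}\label{cor:class}
A local $\C$-algebra is a direct factor of $QH^*(X)_1$ for some toric Fano manifold $X$ if and only if it is isomorphic to $\Jac(g)$ for a singularity $g$ given by a polynomial with coefficients in $\overline{\Q}$.
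\end{cor}
\begin{proof}
One direction is Theorem \ref{thm:main}. Conversely, $W_1$ is defined over $\Q$ and its critical points are isolated, so they have algebraic coordinates. The Taylor series of $W_1$ at such a point has algebraic coefficients, and by Tougeron's theorem it can be truncated.
\end{proof}

\begin{rem}
The factor $N$ does not affect the Jacobian algebra, the hypersurface $\{g=0\}$ or the Milnor fibration. By \eqref{eq:scale} the germ $g$ itself occurs at $q=(1/N)^{c_1}$. We do not claim that one can take $N=1$ at $q=1$.

Replacing $N$ by a multiple in the last step of the proof of Theorem \ref{thm:jet} makes the Fano index of $X$ divisible by any given integer. The part of the quantum spectrum over the eigenvalue $0$, which is the one considered in \cite{KS}, is thus unrestricted in the sense of Corollary \ref{cor:class} even for large index.
\end{rem}

We now let the K\"ahler parameters vary. This removes both the factor $N$ and the restriction on the field of definition.

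\begin{thm}\label{thm:moduli}
For every $\mu\geq1$ there is a toric Fano manifold $X$ with the following property. Let $g$ be any complex singularity with $\mu(g)\leq\mu$ and let $\lambda\in\C^*$. Then every neighborhood of $\lambda^{c_1}$ contains a point $q$ such that $W_q$ has a critical point at which it is stably equivalent to $g$ plus a constant.
\end{thm}
\begin{proof}
By \eqref{eq:scale} it suffices to treat $\lambda=1$. Put $d=\mu$ and $k=\mu+1$. The corank of $g$ is less than $\mu$, so we may assume that $g$ is a germ in $t=(t_1,\ldots,t_d)$. We introduce variables $u_\gamma,v_\gamma$ for $2\leq|\gamma|\leq k$ and apply Theorem \ref{thm:jet}, with $k+1$ in place of $k$, to
\[
G(t,u,v)=\sum_\gamma u_\gamma(t^\gamma+v_\gamma).
\]
The resulting manifold $X$ depends only on $\mu$. We have $F:=\Phi_{\sigma_*}^{\red}=NG+H$ with $H\in(t,u,v)^{k+2}$.

For small $a=(a_\gamma)$ let $p_a$ be the point $(t,u,v)=(0,a,0)$. Let $\sigma_a=(s(p_a),p_a)$ be the point above it at which $\p_s\Phi_{\sigma_*}=0$. By \eqref{eq:basept}, the reduction of $\Phi_{\sigma_a}$ with respect to $s$ is, up to a constant,
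\[
F_a:=F-F(p_a)-\langle dF(p_a),\,\cdot\,-p_a\rangle=N\sum_\gamma\big(u_\gamma t^\gamma+(u_\gamma-a_\gamma)v_\gamma\big)+\widetilde H,
\]
where $\widetilde H\in(a,t,u,v)^{k+2}$. The function $F_a$ has a critical point with value $0$ at $p_a$, and its Hessian with respect to $(u,v)$ is invertible. Let $f_a(t)\in(t)^2$ be its reduction with respect to $(u,v)$. Without the term $\widetilde H$ this reduction would be $N\sum_\gamma a_\gamma t^\gamma$. We replace $\widetilde H$ by $c\widetilde H$ and integrate \eqref{eq:envelope} over $c\in[0,1]$. This gives
\[
f_a(t)\equiv N\sum_\gamma a_\gamma t^\gamma\mod(a,t)^{k+2}.
\]
Hence the map which sends $a$ to the $k$-jet of $f_a$ in $(t)^2/(t)^{k+1}$ has the form $a\mapsto Na+O(|a|^2)$. It is biholomorphic near $0$.

For small $\delta\neq0$ the $k$-jet of $g(\delta t)$ is therefore the $k$-jet of some $f_a$, and $a\to0$ as $\delta\to0$. By Tougeron's theorem $f_a$ differs from $g$ by a change of coordinates. Proposition \ref{prop:legendre} gives the required critical point for $q=q(\sigma_a)$, and $q(\sigma_a)\to1$ as $a\to0$.
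\end{proof}

Taking $\lambda$ small, we see that all these singularities occur arbitrarily close to the large volume limit of $X$.

\section{Monodromy of the quantum connection}

Let $X$ be a toric Fano manifold of dimension $n$. Its quantum connection at $q=1$ is the module $H^*(X,\C)[z]$ with the operator
\[
\nabla_{z^2\p_z}=z^2\p_z-(c_1\star_1)+z\,\tfrac{\deg}{2}.
\]
By \cite{Iri} and \cite{RS}, together with the homogeneity \eqref{eq:scale}, it is isomorphic to the Brieskorn lattice
\[
\Omega^n(Y_1)[z]\big/(zd+dW_1\wedge)\,\Omega^{n-1}(Y_1)[z],\qquad\nabla_{z^2\p_z}=z^2\p_z-W_1.
\]
Restriction of forms maps the $z$-adic completion of this lattice to the direct sum of the completed local Brieskorn lattices at the critical points. Both sides are free over $\C[[z]]$ and the map is an isomorphism modulo $z$, hence it is an isomorphism.

After inverting $z$, the summand of a critical point with value $\lambda$ is the tensor product of the rank one connection of $e^{\lambda/z}$ with a regular singular connection. The monodromy of the latter is conjugate to the complex Milnor monodromy of the critical point (cf.\ \cite[Section 8.1]{He1}). We denote by $T_\lambda(X)$ the direct sum of these monodromies over all critical points with value $\lambda$. It is the regularized formal monodromy of the quantum connection at the eigenvalue $\lambda$ of $c_1\star_1$.

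\begin{thm}\label{thm:mono}$ $
\begin{enumerate}
\item Let $T$ be the complex Milnor monodromy of any singularity. There is a toric Fano manifold $X$ such that $T$ or $-T$ is a direct summand of $T_0(X)$.
\item If $X$ is a toric Fano manifold of Picard number $\rho\geq2$, then all Jordan blocks of $c_1\star_1$ and of the $T_\lambda(X)$ have size at most $\rho-1$.
\item For every $\rho\geq6$ there is a toric Fano manifold $X$ of Picard number $\rho$ for which both $c_1\star_1$ and $T_0(X)$ have a Jordan block of size $\rho-5$.
\end{enumerate}
\end{thm}
\begin{proof}
The polynomials of degree at most $\mu+1$ in $d$ variables which define a singularity with Milnor number $\mu$ form a locally closed algebraic set defined over $\Q$. Each of its connected components contains a point with algebraic coordinates, and the conjugacy class of the monodromy is constant on each component \cite[Theorem 2.2]{He2}. Thus $T$ is the monodromy of a singularity defined over a number field. Adding a square multiplies the monodromy by $-1$, so the first point follows from Theorem \ref{thm:main}.

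For the other two points we use three classical results on a singularity $g$ in $d$ variables. Brian\c{c}on and Skoda \cite{BS} proved that $g^d=0$ in $\Jac(g)$. Scherk \cite{Sch} proved that if $g^r=0$ in $\Jac(g)$, then the Jordan blocks of the monodromy have size at most $r$. Malgrange \cite{Mal} proved that the monodromy of
\[
g_d=(t_1\cdots t_d)^2+t_1^{2d+2}+\ldots+t_d^{2d+2}
\]
has a Jordan block of size $d$.

By Proposition \ref{prop:legendre}\,(3), every critical germ of $W_1$ is, up to a constant, stably equivalent to a singularity in $\rho-1$ variables. The first two results and Theorem \ref{thm:mirror} give the second point. The three results together show that $g_d^{\,d-1}\neq0$ and $g_d^{\,d}=0$ in $\Jac(g_d)$, so multiplication by $g_d$ has a Jordan block of size $d$. The third point follows from Theorem \ref{thm:main} applied to $g_d$ with $K=\Q$ and $d=\rho-5$.
\end{proof}

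\end{document}
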